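# A short proof that the difference set of a convex set can contain a convex set of quadratic size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhowmick, Lund and Roche-Newton proved that for every $n$ there is a convex set $A$ of $n$ reals such that $A-A$ contains a convex set of size $\gg n^2$. We give a short, self-contained proof in which both sets are written down explicitly. A single identity for differences of squares replaces the gluing lemma and the overlap estimates of the original proof.

## 1. Introduction

A finite set $\{s_1<\dots<s_r\}\subset\mathbb R$ is *convex* if its gaps $s_{j+1}-s_j$ are strictly increasing. Write $A-A=\{a-b:a,b\in A\}$.

Answering a question of Hegarty, Ruzsa and Zhelezov [3] constructed arbitrarily large sets $B$ such that $B+B$ contains a convex set of size $\gg|B|^2$. Bhowmick, Lund and Roche-Newton [1, Theorem 1.1] proved the corresponding statement for differences, with the extra requirement that the original set be convex as well. We reprove their theorem in the following form.

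**Theorem.** *For every $n\ge1$ there is a convex set $A\subset\mathbb R$ with $|A|=n$ such that $A-A$ contains a convex set $S$ with $|S|\ge n^2/100$.*

The order of magnitude is best possible, since $|A-A|\le n^2$.

**Previous work.** The only earlier proof I know is that of [1]. It takes $a_i$ to be a quadratic in $i$ plus a small cubic term, and considers the blocks $\{a_{i+k}-a_i\}_i$. One chain of estimates, followed by the pigeonhole principle, shows that neighbouring blocks interlace suitably somewhere in their overlap. A lemma from [3] glues the blocks at that place. A second chain of estimates shows that enough of each block survives the gluing. As written, this gives about $n^2/3600$ elements for large $n$.

**What is new.** The contribution here is the simpler proof; neither constant is optimised. For fixed $k$, the differences of squares $(i+k)^2-i^2$ form an arithmetic progression with step $2k$. For any integer $q$, compare the term $i=(k+1)q$ of progression $k$ with the term $i=kq$ of progression $k+1$. They are

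$$k^2+2k(k+1)q\qquad\text{and}\qquad (k+1)^2+2k(k+1)q .$$

Their difference is $2k+1$, which lies strictly between the two steps $2k$ and $2k+2$. We therefore know in advance where to pass from one progression to the next, and these joins stay convex under every sufficiently small perturbation. No gluing lemma, pigeonhole argument, overlap count or estimate of the cubic term is needed.

**Credit.** The use of nearly arithmetic blocks with increasing steps is due to [3]. The cubic perturbation of a quadratic, and the use of its $k$th differences, are from [1]. Bloom, Führer and Roche-Newton [2, Section 2] have also concatenated perturbed progressions with explicit endpoints, chosen by a congruence. They did so to construct a convex set with many three-term progressions, and they do not place that set in the difference set of a small convex set.

## 2. Proof of the theorem

If $n<100$, take any convex set $A$ of size $n$ and let $S=A-\min A$. From now on assume $n\ge100$. The letters $i,k,x$ denote integers.

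**Construction.** Put $m=\lfloor n/10\rfloor$, $L=6m^2$ and $q_k=\lceil L/k\rceil$. For $m\le k\le 2m$ we have

$$3m\le q_k\le 6m\qquad\text{and}\qquad L\le kq_k<L+2m. \tag{1}$$

For a small $\varepsilon>0$, let

$$a_x=x^2+\varepsilon x^3,\qquad A=\{a_x: L\le x<L+n\}.$$

The function $x^2+\varepsilon x^3$ is increasing and strictly convex on the positive reals, so $A$ is a convex set of size $n$.

For $m<k\le 2m$, let *row $k$* be the sequence

$$a_{i+k}-a_i=k^2+2ki+\varepsilon(3ki^2+3k^2i+k^3),\qquad (k-1)q_{k-1}\le i\le (k+1)q_k, \tag{2}$$

in order of increasing $i$. Let $S$ be the sequence obtained by writing rows $m+1,\dots,2m$ one after another.

**$S$ lies in $A-A$ and is long.** By (1), the first value of $i$ in row $k$ lies in $[L,L+2m)$, and the last value, $kq_k+q_k$, lies in $[L+3m,L+8m)$. Hence

$$L\le i<i+k<L+10m\le L+n$$

throughout the row, so every term belongs to $A-A$. Also, each row has at least $m+2$ terms. Since $m\ge10$, the number of terms of $S$ is at least

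$$m(m+2)\ge(m+0.9)^2\ge n^2/100.$$

**$S$ is increasing and convex.** First put $\varepsilon=0$. The gaps within row $k$ all equal $2k$. Row $k$ ends at $k^2+2k(k+1)q_k$, and row $k+1$ begins at $(k+1)^2+2k(k+1)q_k$, which is larger by $2k+1$. So the gaps of $S$ are

$$\dots,\ \underbrace{2k,\dots,2k}_{\text{row }k},\ \ 2k+1,\ \ \underbrace{2k+2,\dots,2k+2}_{\text{row }k+1},\ \ 2k+3,\ \dots$$

They are positive, and each is strictly smaller than the next unless both lie within the same row. By continuity, these finitely many strict inequalities still hold for all sufficiently small $\varepsilon>0$.

For such an $\varepsilon$, the gaps within a row also increase strictly. Indeed, (2) is a quadratic in $i$ with leading coefficient $3k\varepsilon>0$.

Thus all gaps of $S$ are positive and strictly increasing. The terms of $S$ are therefore distinct and form a convex subset of $A-A$ of size at least $n^2/100$. $\qquad\blacksquare$

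## 3. Remarks

**An example.** The construction works for every $m\ge1$. For $m=3$ we have $L=54$ and $(q_3,q_4,q_5,q_6)=(18,14,11,9)$. At $\varepsilon=0$ the rows are as follows.

| $k$ | range of $i$ | row $k$ | step | gap to next row |
|---|---|---|---|---|
| 4 | $54,\dots,70$ | $448,456,\dots,576$ | 8 | 9 |
| 5 | $56,\dots,66$ | $585,595,\dots,685$ | 10 | 11 |
| 6 | $55,\dots,63$ | $696,708,\dots,792$ | 12 | |

**An explicit $\varepsilon$, and integer sets.** One may take $\varepsilon=1/(2M^3)$, where $M=L+n$. The perturbation then raises each term of $S$ by $\varepsilon((i+k)^3-i^3)\in(0,\tfrac12)$. So it changes each gap by less than $\frac12$, and each difference of two gaps by less than $1$. The strict inequalities used at $\varepsilon=0$ are between integers, so they survive. After multiplying by $2M^3$, we see that for $n\ge100$ the theorem holds for the set of integers

$$\{x^3+2M^3x^2: L\le x<M\}.$$

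**The Ruzsa–Zhelezov theorem.** The set $B=A\cup(-A)$ satisfies $n\le|B|\le2n$ and $B+B\supseteq A-A$. Hence $B+B$ contains a convex set of size at least $|B|^2/400$, which also proves the main theorem of [3].
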